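\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\title{A necessary and sufficient condition for modified scattering of abstract wave equations with time-dependent dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{expl}{Example}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\Dom{\mathcal D}
\def\Q{\mathcal Q}
\def\W{\mathcal W}
\def\d{\mathrm d}
\def\R{\mathbb R}
\numberwithin{equation}{section}
\begin{document}
\maketitle

\begin{abstract}
We ask when solutions of $u''+2b(t)u'+Au=0$, multiplied by $\exp\int_0^tb$, are asymptotic to free waves. For $A$ with absolutely continuous spectrum we determine all real, locally integrable $b$ for which this happens with a non-zero free wave. For $b\ge0$ the condition is $\sum_n(\int_n^{n+1}b)^2<\infty$.

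For measurable coefficients between $\mu_0/(1+t)$ and $\mu_1/(1+t)$ we find the exact range of $\mu_0,\mu_1$ in which all Schwartz data on $\R^n$ scatter. We also remove the gap in Wirth's modified scattering theorem and find the exact space of admissible data under his assumptions.
\end{abstract}

\section{Introduction}\label{sec1}
Throughout, $A$ is a non-negative self-adjoint operator with $\Ker A=\{0\}$ in a separable complex Hilbert space $H\ne\{0\}$, and $\Lambda=\sqrt A$. For real-valued $b\in L^1_{loc}[0,\infty)$ we compare the solutions of
\begin{equation}\label{eq:CP}
u''+2b(t)u'+Au=0,\qquad u(0)=u_1,\quad u'(0)=u_2,
\end{equation}
with those of
\begin{equation}\label{eq:free}
v''+Av=0,\qquad v(0)=v_1,\quad v'(0)=v_2.
\end{equation}
The energy space $E$ is the completion of $\Dom(\Lambda)\times H$ in the norm $\|(\Lambda u_1,u_2)\|_{H\times H}$. We identify it with $H\times H$ by writing $U=(U_1,U_2)=(\Lambda u_1,u_2)$. Solutions are mild solutions in $C([0,\infty),E)$. Put
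\[
\lambda(t)=\exp\int_0^tb(\tau)\,\d\tau .
\]
We say that $U\in E$ \emph{scatters} if some solution of \eqref{eq:free} satisfies
\begin{equation}\label{eq:scat}
\|\lambda(t)(u,u')-(v,v')\|_E\to0,\qquad t\to\infty .
\end{equation}
In this case we write $U\in\Dom(W_+)$ and denote the data of $v$ by $W_+U$. If $W_+U\neq0$, then $\|(u,u')\|_E\sim1/\lambda(t)$.

For $\xi>0$ and $\gamma\ge0$ let $[\xi]=\min(\xi,1)$ and $D_\gamma(\xi)=\diag([\xi]^{\gamma+1},[\xi]^\gamma)$. The space $E^{(\gamma)}$ consists of all $U=D_\gamma(\Lambda)f$ with $f\in H\times H$, and its norm is $\|f\|$. In particular $E^{(0)}$ corresponds to $(u_1,u_2)\in\Dom(\Lambda)\times H$. Wirth \cite[Theorem 3.1]{Wir07} considered coefficients with
\begin{description}
\item[(A1)] $b\ge0$,
\item[(A2)] $b\in C^1$, $|b(t)|\lesssim(1+t)^{-1}$ and $|b'(t)|\lesssim(1+t)^{-2}$.
\end{description}
He assumed in addition that either $\overline\mu=\limsup tb(t)<\frac12$ or $\liminf tb(t)>\frac12$. His theorem says that $W_+$ is then a bounded injective operator $E^{(\gamma)}\to E$ for every $\gamma\ge0$ with $\gamma>\overline\mu-1$.

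Our main result replaces these hypotheses by a necessary and sufficient one. For non-negative coefficients it reads as follows. Theorem~\ref{thm:main} covers coefficients of arbitrary sign.

\begin{thm}\label{thm1}
Let $A$ have purely absolutely continuous spectrum and let $0\le b\in L^1_{loc}[0,\infty)$. If
\begin{equation}\label{eq:l2}
\sum_{n=0}^\infty\Big(\int_n^{n+1}b(t)\,\d t\Big)^2<\infty,
\end{equation}
then $W_+$ is densely defined, injective and has dense range in $E$. If the series diverges, then no solution of \eqref{eq:CP} satisfies \eqref{eq:scat} with $v\ne0$.
\end{thm}

\begin{rem}
The assumption on $A$ cannot be weakened. For every other $A$ there is a smooth non-negative $b\in L^2$ for which $\Dom(W_+)$ is not dense (Theorem~\ref{thm:sing}).
\end{rem}

\begin{expl}
For $b(t)=(1+t)^{-p}$ condition \eqref{eq:l2} means $p>\frac12$. Modified scattering therefore extends into the effective range $tb(t)\to\infty$. This is compatible with the parabolic asymptotics of Yamazaki \cite{Yam06}, which come from low frequencies.
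\end{expl}

Under \eqref{eq:l2} alone we do not describe $\Dom(W_+)$ explicitly, and it need not contain all test functions. For coefficients of size $1/t$ we can say exactly which bounds guarantee that it does.

\begin{thm}\label{thm2}
Let $A=-\Delta$ on $L^2(\R^n)$ and $0\le\mu_0\le\mu_1$. All Schwartz data scatter for every measurable $b$ with $\mu_0\le(1+t)b(t)\le\mu_1$ if and only if
\[
\mu_1-\mu_0<\frac\pi2\qquad\text{and}\qquad\mu_1<1+\frac n2 .
\]
\end{thm}

The abstract version, with the optimal rate of convergence, is Theorem~\ref{thm:rough}. Finally, Theorem~\ref{thm:smooth} determines $\Dom(W_+)$ under (A1) and (A2) for arbitrary $A$. It contains Wirth's theorem and needs no condition involving the value $\frac12$.

The model coefficient $\mu/(1+t)$ is treated in \cite{Wir05} and, with a mass term and convergence rates, by Inui and Mizutani \cite{IM}. Hirosawa and Wirth \cite{HW} prove two-sided energy estimates for oscillating coefficients under a stabilisation condition and bounds on derivatives. Ghisi and Gobbino \cite{GG} prove upper bounds for the energy when $b$ is measurable and of size $1/t$. They also show that resonance can destroy the uniform decay rate $1/\lambda(t)$, see also \cite{GG2}. By Theorem~\ref{thm1} this rate nevertheless holds for a dense set of data when the spectrum is absolutely continuous.

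Section~\ref{sec2} contains the estimates for the propagator. The scattering theorems are stated and proved in Section~\ref{sec3}. Section~\ref{sec4} treats concrete operators and proves Theorem~\ref{thm2}.

The proof of Theorem~\ref{thm1} reads \eqref{eq:CP} as a Krein system in the time variable. The identities of Section~\ref{sec:complex} belong to that theory, and Lemma~\ref{lem:szego} is a form of its Szeg\H o convergence theorem, see Denisov's survey \cite{Den06}. We include direct proofs. The closest earlier criterion is due to Bessonov and Denisov \cite{BD}. They show that wave operators for a half-line Dirac operator exist exactly when its spectral measure is in the Szeg\H o class. For the potential corresponding to $b$, this class is described by $\sum_n(\int_n^{n+2}\lambda^2\int_n^{n+2}\lambda^{-2}-4)<\infty$. Their evolution is unitary and their coefficient depends on space. Here the evolution is not unitary, and the condition has to be recovered from a single solution, whose frequencies may lie in any set of positive measure.

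The zones are taken from \cite{Wir07}, and polar coordinates are used as in \cite{GG}. The mean value $2/\pi$ of $|\cos|$ enters as it does in bounds for embedded eigenvalues \cite{AE}. Lemma~\ref{lem:incr} is modelled on Strichartz's estimate for Fourier transforms of H\"older continuous measures \cite{Str}.

\section{Representation of solutions}\label{sec2}
The vector $Y=(y_1,y_2)=\lambda(t)(\Lambda u,u')$ solves
\begin{equation}\label{eq:Y}
y_1'=by_1+\Lambda y_2,\qquad y_2'=-\Lambda y_1-by_2 .
\end{equation}
With the unitary matrix $M=2^{-1/2}\left(\begin{smallmatrix}1&i\\1&-i\end{smallmatrix}\right)$ put $Z(t)=\diag(e^{it\Lambda},e^{-it\Lambda})MY(t)$. Then
\begin{equation}\label{eq:Z}
Z'=\mathcal R(t,\Lambda)Z,\qquad
\mathcal R(t,z)=b(t)\begin{pmatrix}0&e^{2itz}\\e^{-2itz}&0\end{pmatrix}.
\end{equation}
For a free wave the corresponding vector is constant. Hence $U$ scatters if and only if $Z(t)$ converges in $H\times H$. In that case $Z(\infty)=MW_+U$, and the norm in \eqref{eq:scat} equals $\|Z(t)-Z(\infty)\|$.

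For $z\in\mathbb C$ let $\Q(t,s,z)$ solve $\partial_t\Q=\mathcal R\Q$, $\Q(s,s,z)=I$. It is entire in $z$, and we denote its first row by $(a,c)$. For real $z=\xi$,
\begin{equation}\label{eq:SU}
\Q=\begin{pmatrix}a&c\\\bar c&\bar a\end{pmatrix},\qquad|a|^2-|c|^2=1,\qquad\|\Q\|=\|\Q^{-1}\|=|a|+|c| .
\end{equation}
We set $\W(t,\xi)=\Q(t,0,\xi)M$, so that $Z(t)=\W(t,\Lambda)U$ and $|\det\W|=1$.

By the spectral theorem we may regard $\Lambda$ as multiplication by a positive function on an $L^2$-space. For $f\in H\times H$ let $\nu_f(B)=\|1_B(\Lambda)f\|^2$ be its spectral measure. Then
\begin{equation}\label{eq:spec}
\|F(\Lambda)f\|^2\le\int\|F(\xi)\|^2\,\d\nu_f(\xi)
\end{equation}
for every Borel matrix function $F$.

\subsection{Consideration for complex frequencies}\label{sec:complex}
Here $b$ is any real locally integrable function. The condition on $b$ that we need is
\begin{description}
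\item[(S)] the function $g(t)=\int_0^te^{\tau-t}b(\tau)\,\d\tau$ belongs to $L^2[0,\infty)$ and tends to $0$ as $t\to\infty$.
\end{description}

\begin{lem}\label{lem:ac}
Let $0\le s\le t$, $\im z\ge0$ and $\tilde c=e^{-2isz}c(t,s,z)$. Then
\[
1+|\tilde c|^2\le|a(t,s,z)|^2\le\exp\Big(2\int_s^t|b|\Big).
\]
\end{lem}
\begin{proof}
From $\partial_s\Q=-\Q\mathcal R(s,z)$ we get $\partial_sa=-b\tilde c$ and $\partial_s\tilde c=-2iz\tilde c-ba$. Therefore
\[
-\partial_s(|a|^2-|\tilde c|^2)=4\im z\,|\tilde c|^2\ge0,\qquad
-\partial_s(|a|^2+|\tilde c|^2)\le2|b|(|a|^2+|\tilde c|^2).
\]
Integrate backwards from $s=t$, where $(a,\tilde c)=(1,0)$.
\end{proof}

If $Z'=\mathcal R(t,z)Z$, then $p=Z_1$ and $q=e^{2itz}Z_2$ solve the Krein system
\begin{equation}\label{eq:krein}
p'=bq,\qquad q'=2izq+bp .
\end{equation}
Its solutions satisfy
\begin{equation}\label{eq:CD}
(|p|^2-|q|^2)'=4\im z\,|q|^2,\qquad p(t)=a\,p(s)+\tilde c\,q(s).
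\end{equation}
Take $z=i/2$ and a real solution with $p(s)>|q(s)|$. By \eqref{eq:CD} this inequality persists for $t\ge s$, so we can write $p=\rho\cosh\psi$ and $q=\rho\sinh\psi$ with $\rho>0$. With $\sigma(x)=\frac12\sinh2x$ the system becomes
\begin{equation}\label{eq:psi}
\rho'=\rho\sinh^2\psi,\qquad\psi'+\sigma(\psi)=b .
\end{equation}

\begin{lem}\label{lem:S}
\begin{enumerate}
\item[(a)] If (S) holds, then for each such solution $\psi(t)\to0$ and $p(t)$ has a finite positive limit.
\item[(b)] If $a(t,s,i/2)\to1$ as $t\ge s\to\infty$, then (S) holds.
\end{enumerate}
\end{lem}
\begin{proof}
Since $g'+g=b$, the difference $h=\psi-g$ satisfies both
\[
h'+h=\psi-\sigma(\psi)\qquad\text{and}\qquad h'+kh=g-\sigma(g),
\]
where $k=\int_0^1\sigma'(g+\tau h)\,\d\tau\ge1$. So for $x=\psi$ as well as for $x=g$,
\begin{equation}\label{eq:comp}
|\psi(t)-g(t)|\le e^{s-t}|h(s)|+\int_s^te^{\tau-t}|x(\tau)-\sigma(x(\tau))|\,\d\tau .
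\end{equation}

(a) The function $g-\sigma(g)$ lies in $L^2$ and tends to $0$. By \eqref{eq:comp} with $x=g$ the same is true of $\psi$. Now \eqref{eq:psi} shows that $\rho$, and hence $p$, has a finite positive limit.

(b) The solution with $(p,q)(s)=(1,0)$ satisfies
\[
a(t,s,i/2)=p(t)=\cosh\psi(t)\,\exp\int_s^t\sinh^2\psi .
\]
Given $\epsilon>0$, choose $s$ such that this is at most $\cosh\epsilon$ for all $t\ge s$. Then $|\psi|\le\epsilon$ and $\psi\in L^2[s,\infty)$. By \eqref{eq:comp} with $x=\psi$ we get $g\in L^2$ and $\limsup|g|\le\sigma(\epsilon)$. Let $\epsilon\to0$.
\end{proof}

\begin{lem}\label{lem:szego}
Assume (S). Then there are a Borel matrix function $\W(\infty,\xi)$ and increasing Borel sets $K_N$, covering almost all of $(0,\infty)$, with the following properties. The matrix $\W(\infty,\xi)$ and its inverse are bounded on $K_N$, and $\W(t,\cdot)\to\W(\infty,\cdot)$ in $L^2(K_N,\d\xi)$.
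\end{lem}
\begin{proof}
Let $(p,q)=(p_\pm,q_\pm)$ solve \eqref{eq:krein} with value $(1,\pm1)$ at $t=0$. Then $p=a(t,0,z)\pm c(t,0,z)$. By Lemma~\ref{lem:ac}, $p$ and $1/p$ are bounded in $\im z\ge0$ for fixed $t$. By \eqref{eq:CD} we have $|q|\le|p|$ there, with equality for real $z$. At $z=i/2$ the solution is real and $p>|q|$ for $t>0$.

Fix $0<s\le t$ and put
\[
w(z)=\frac{\tilde c(t,s,z)\,q(s,z)}{a(t,s,z)\,p(s,z)},\qquad
F(z)=\frac{p(s,z)}{p(t,z)}=\frac1{a(t,s,z)(1+w(z))}.
\]
Both functions are bounded and analytic in $\im z\ge0$, and $\sup|w|<1$ by Lemma~\ref{lem:ac}. On the real line $|a|^{-2}=1-|w|^2$, whence
\[
|F|^2=\frac{1-|w|^2}{|1+w|^2}=\re\frac{1-w}{1+w}.
\]
Let $\d\omega=2\pi^{-1}(1+4\xi^2)^{-1}\d\xi$ be harmonic measure at $i/2$. Poisson's formula gives
\begin{equation}\label{eq:cauchy}
\int_\R\Big|\frac{p(s,\xi)}{p(t,\xi)}-1\Big|^2\d\omega
=\frac{1-w(i/2)}{1+w(i/2)}-2\,\frac{p(s,i/2)}{p(t,i/2)}+1 .
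\end{equation}
Since $|w(i/2)|\le|\tanh\psi(s)|$, Lemma~\ref{lem:S}(a) shows that the right side tends to $0$ as $t\ge s\to\infty$.

The multiplicative group $\mathbb C\setminus\{0\}\simeq\R\times S^1$ has a complete invariant metric, and by \eqref{eq:cauchy} the family $p(t,\cdot)$ is Cauchy in measure for this metric. It therefore converges in measure to a function $p(\infty,\cdot)$ with values in $\mathbb C\setminus\{0\}$. Fatou's lemma, applied to \eqref{eq:cauchy} along an almost everywhere convergent sequence $t_n\to\infty$, yields
\[
\int_\R\frac{|p(s,\xi)-p(\infty,\xi)|^2}{|p(\infty,\xi)|^2}\,\d\omega\to0,\qquad s\to\infty .
\]
Put $K_N=\{0<\xi\le N:|p_+(\infty,\xi)|+|p_-(\infty,\xi)|\le N\}$. The claims follow from
\[
\W(t,\xi)=\frac1{\sqrt2}\begin{pmatrix}p_+&ip_-\\\bar p_+&-i\bar p_-\end{pmatrix},\qquad|\det\W(t,\xi)|=1 .\qedhere
\]
\end{proof}

\subsection{Consideration in the dissipative zone}
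For $\xi>0$ let $t_\xi=1/(2\xi)$. The dissipative zone is the set $t\le t_\xi$. Let $\phi_1,\phi_2$ solve $\phi''+2b\phi'+\xi^2\phi=0$ with Cauchy data $(1,0)$ and $(0,1)$. For $U\in\mathbb C^2$ define
\begin{equation}\label{eq:m}
\Theta(t)=\int_0^t\frac{\d\tau}{\lambda^2(\tau)},\qquad
m(\xi)=\frac{\phi_2(t_\xi)}{\phi_1(t_\xi)},\qquad
\ell(\xi)U=\lambda(t_\xi)\big(U_1+\xi m(\xi)U_2\big).
\end{equation}

\begin{lem}\label{lem:diss}
Assume (A1). Then $m$ is well defined, $\frac34\Theta(t_\xi)\le m(\xi)\le\frac43\Theta(t_\xi)$, and
\[
\tfrac67|\ell(\xi)U|\le|\W(t_\xi,\xi)U|\le\sup_{t\le t_\xi}|\W(t,\xi)U|\le2|U_2|+3|\ell(\xi)U| .
\]
\end{lem}
\begin{proof}
We have $\phi_1=1-T\phi_1$ and $\phi_2=\Theta-T\phi_2$, where
\[
T\phi(t)=\xi^2\int_0^t\int_0^\tau\frac{\lambda^2(s)}{\lambda^2(\tau)}\phi(s)\,\d s\,\d\tau .
\]
As $\lambda$ is non-decreasing, $T$ has norm at most $\frac18$ on $C[0,t_\xi]$. Thus $\phi_1(t_\xi)$ and $\phi_2(t_\xi)/\Theta(t_\xi)$ lie in $[\frac67,\frac87]$, which gives the bounds for $m$.

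Let $Y$ solve \eqref{eq:Y} with $\Lambda=\xi$ and $Y(0)=U$. Then $|Y(t)|=|\W(t,\xi)U|$ and $y_1(t_\xi)=\phi_1(t_\xi)\ell(\xi)U$. This proves the first inequality. For the last one let $S_j=\sup_{[0,t_\xi]}|y_j|$. We integrate the equation for $y_2$ forwards from $0$ and the equation for $y_1$ backwards from $t_\xi$. Since $b\ge0$, this gives
\[
S_2\le|U_2|+\tfrac12S_1,\qquad S_1\le|y_1(t_\xi)|+\tfrac12S_2 .
\]
Hence $S_1+S_2\le2|U_2|+2|y_1(t_\xi)|$.
\end{proof}

It follows that $\xi m(\xi)\le\frac23$, so $\ell(\xi)$ is bounded for $\xi\ge1$. For $\xi\le1$ we obtain
\begin{equation}\label{eq:lD}
\|\ell(\xi)D_\gamma(\xi)\|\sim\xi^{1+\gamma}\lambda(t_\xi)\Theta(t_\xi).
\end{equation}
Therefore $\ell D_\gamma$ is bounded on $(0,\infty)$ if and only if
\begin{description}
\item[(G$_\gamma$)] $\lambda(t)\Theta(t)\lesssim(1+t)^{1+\gamma}$.
\end{description}

\begin{rem}\label{rem:G}
Under (A1) this holds whenever $\gamma\ge0$ and $\gamma>\overline\mu-1$. Indeed, choose $\mu\ne1$ with $\overline\mu<\mu<1+\gamma$. Then
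\[
\lambda(t)\Theta(t)\le\int_0^t\frac{\lambda(t)}{\lambda(s)}\,\d s\lesssim\int_0^t\Big(\frac{1+t}{1+s}\Big)^\mu\d s\lesssim(1+t)^{\max(\mu,1)} .
\]
\end{rem}

\subsection{Consideration in the hyperbolic zone}
Besides (A2) we use the following assumption, in which $0\le\mu_0\le\mu_1$:
\begin{description}
\item[(A3)] $b\ge0$ is bounded and measurable, and $\mu_0\le(1+t)b(t)\le\mu_1$ for all large $t$.
\end{description}
We then write $\beta=(\mu_1-\mu_0)/\pi$.

\begin{lem}\label{lem:hyp}
The following bounds are uniform in $t\ge s\ge0$ and $\xi(1+s)\ge\frac12$.
\begin{enumerate}
\item[(a)] Under (A2), $\|\Q(t,s,\xi)\|\lesssim1$. Moreover, $\Q(t,s,\xi)$ converges as $t\to\infty$.
\item[(b)] Under (A3), $\|\Q(t,s,\xi)\|\lesssim\big(\frac{1+t}{1+s}\big)^\beta$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:SU} it suffices to consider non-zero solutions of the form $Z=(\zeta,\bar\zeta)$, where $\zeta'=be^{2it\xi}\bar\zeta$. Writing $\zeta=Re^{i(t\xi-\theta)}$, we get
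\[
(\log R)'=b\cos2\theta,\qquad(t\xi-\theta)'=b\sin2\theta .
\]
Let $\varphi$ be continuous and $\pi$-periodic with mean zero, and let $\Phi$ be a primitive of $\varphi$. Then $\Phi$ is bounded and $\xi\varphi(\theta)=(\Phi(\theta))'+b\varphi(\theta)\sin2\theta$. In both cases $|b|\lesssim(1+t)^{-1}$. So for any $h$ satisfying (A2), integration by parts gives
\begin{equation}\label{eq:avg}
\Big|\int_s^th(\tau)\varphi(\theta(\tau))\,\d\tau\Big|\lesssim\frac1{\xi(1+s)} .
\end{equation}

For (a) take $h=b$ and $\varphi=\cos2\theta$ or $\sin2\theta$. This bounds $\log R(t)-\log R(s)$ and shows that $\log R$ and $t\xi-\theta$ converge.

For (b) we have, outside a fixed bounded time interval,
\[
(1+t)b\cos2\theta\le\frac{\mu_1+\mu_0}2\cos2\theta+\frac{\mu_1-\mu_0}2|\cos2\theta|=\beta+\varphi(\theta),
\]
where $\varphi$ has mean zero. Apply \eqref{eq:avg} with $h=(1+t)^{-1}$.
\end{proof}

\subsection{Combination of results}
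The growth allowed by Lemma~\ref{lem:hyp}(b) can occur only for few frequencies at a time. The next lemma expresses this. The letter $J$ denotes intervals.

\begin{lem}\label{lem:incr}
Assume (A3) and (G$_\gamma$). For every finite Borel measure $\nu$ on $(0,\infty)$ and $1\le s\le t\le2s$,
\[
\int\big\|(\W(t,\xi)-\W(s,\xi))D_\gamma(\xi)\big\|^2\d\nu\lesssim\sup_{|J|=1/s}\int_J(1+[\xi]s)^{2\beta}\,\d\nu .
\]
\end{lem}
\begin{proof}
Lemmas~\ref{lem:diss} and~\ref{lem:hyp}(b) give $\|\W(s,\xi)D_\gamma(\xi)\|\lesssim(1+[\xi]s)^\beta$. Also $\W(t,\xi)-\W(s,\xi)=(\Q(t,s,\xi)-I)\W(s,\xi)$. So it suffices to prove
\begin{equation}\label{eq:sample}
\sum_J\sup_{\xi\in J}\|\Q(t,s,\xi)-I\|^2\lesssim1
\end{equation}
for a partition of $\R$ into intervals of length $1/s$.

The Peano--Baker series reads $a-1=F_2+F_4+\cdots$ and $c=F_1+F_3+\cdots$, where
\begin{equation}\label{eq:PB}
F_k(\xi)=\int_{t>t_1>\dots>t_k>s}b(t_1)\cdots b(t_k)\,e^{2i\xi(t_1-t_2+\dots\pm t_k)}\,\d t_1\cdots\d t_k .
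\end{equation}
We have $|b|\le C/s$ on $[s,2s]$, and the alternating sum $\tau=t_1-t_2+\dots\pm t_k$ lies in $[0,2s]$. Using $\tau$ as a variable instead of $t_1$, we obtain
\[
F_k(\xi)=\int_0^{2s}h_k(\tau)e^{2i\xi\tau}\,\d\tau,\qquad|h_k|\le\frac{C^k}{s\,(k-1)!}.
\]
By Plancherel's theorem, $F=a-1$ and $F=c$ satisfy $\|F\|_2^2\lesssim1/s$ and $\|\partial_\xi F\|_2^2\lesssim s$. Summing the inequality $\sup_J|F|^2\le2s\int_J|F|^2+s^{-1}\int_J|\partial_\xi F|^2$ over $J$ proves \eqref{eq:sample}.
\end{proof}

\section{Scattering type theorems}\label{sec3}
We begin with the main result. It makes no assumption on the sign, size or regularity of $b$.

\begin{thm}\label{thm:main}
Let $A$ have purely absolutely continuous spectrum and let $b\in L^1_{loc}[0,\infty)$ be real. The following are equivalent.
\begin{enumerate}
\item[(i)] Some solution of \eqref{eq:CP} satisfies \eqref{eq:scat} with $v\ne0$.
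\item[(ii)] The operator $W_+$ is densely defined, injective and has dense range in $E$.
\item[(iii)] Condition (S) holds.
\end{enumerate}
In this case $\liminf_{t\to\infty}\lambda(t)\|(u,u')\|_E>0$ for all non-zero data in $E$.
\end{thm}
\begin{proof}
Clearly (ii) implies (i).

Assume (iii). Let $\mathcal C$ be the set of all $U$ with $\d\nu_U\le N1_{K_N}\d\xi$ for some $N$. Lemma~\ref{lem:szego} and \eqref{eq:spec} show that $\mathcal C\subseteq\Dom(W_+)$ and that $W_+=M^{-1}\W(\infty,\Lambda)$ on $\mathcal C$. Since $\W(\infty,\xi)^{\pm1}$ is bounded on each $K_N$, the operator $W_+$ maps $\mathcal C$ bijectively onto itself.

For arbitrary $U\in E$ put
\begin{equation}\label{eq:cut}
U^N=1_{B_N}(\Lambda)U,\qquad B_N=K_N\cap\{\d\nu_U/\d\xi\le N\}.
\end{equation}
Then $U^N\in\mathcal C$, and $U^N\to U$ by absolute continuity. So $W_+$ has dense domain and dense range. If $U\ne0$ and $N$ is large, then
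\[
\|Z(t)\|\ge\|1_{B_N}(\Lambda)Z(t)\|\to\|W_+U^N\|>0 .
\]
This proves injectivity and the last assertion of the theorem.

Assume (i), so that $Z(t)\to V=(V_1,V_2)\ne0$ for some solution. Take any $t_n\ge s_n\to\infty$ and let $a_n,c_n$ be the entries of the first row of $\Q(t_n,s_n,\cdot)$. By Lemma~\ref{lem:ac},
\[
|1/a_n(z)|\le1,\qquad|c_n(z)/a_n(z)|\le e^{-2s_n\im z},\qquad\im z\ge0 .
\]
The unit ball of $H^\infty$ of the upper half-plane is weak-$*$ sequentially compact in $L^\infty(\R)$. By Poisson's formula, weak-$*$ convergence in this ball implies pointwise convergence for $\im z>0$. Along a subsequence we therefore have the weak-$*$ limits
\[
1/a_n\to\Psi\in H^\infty,\qquad c_n/a_n\to0 .
\]
All spectral measures of $\Lambda$ are absolutely continuous, so the corresponding functions of $\Lambda$ converge in the weak operator topology. By \eqref{eq:SU},
\[
\frac1{a_n}(\Lambda)Z_1(t_n)=Z_1(s_n)+\frac{c_n}{a_n}(\Lambda)Z_2(s_n),\qquad
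\frac1{\bar a_n}(\Lambda)Z_2(t_n)=Z_2(s_n)+\frac{\bar c_n}{\bar a_n}(\Lambda)Z_1(s_n).
\]
Here the operators are contractions and the vectors converge in norm. In the weak limit we obtain $\Psi(\Lambda)V_1=V_1$ and $\overline\Psi(\Lambda)V_2=V_2$. As $V\ne0$, it follows that $\Psi=1$ on a subset of $\R$ of positive Lebesgue measure. By the boundary uniqueness theorem for $H^\infty$ we have $\Psi\equiv1$. In particular $a_n(i/2)\to1$ along the subsequence.

The sequences $s_n,t_n$ were arbitrary, so $a(t,s,i/2)\to1$ as $t\ge s\to\infty$. Lemma~\ref{lem:S}(b) gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $b\ge0$ and $b_n=\int_n^{n+1}b$. Then $g\ge e^{-2}b_n$ on $[n+1,n+2]$, and $0\le g\le\sum_{k\le n}e^{k+1-n}b_k$ on $[n,n+1]$. With Young's inequality this shows that (S) is equivalent to \eqref{eq:l2}.
\end{proof}

\begin{rem}
Nothing is gained in (ii) by using another positive function $\tilde\lambda$ in \eqref{eq:scat}. If the resulting operator has dense range, then $(\tilde\lambda/\lambda)Z(t)\to V$ with $\|V_1\|\ne\|V_2\|$ for some solution. By \eqref{eq:SU}, $\|Z_1\|^2-\|Z_2\|^2$ is constant. Hence $\tilde\lambda/\lambda$ has a finite positive limit.
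\end{rem}

We can now say exactly when the conclusion of Wirth's theorem holds.

\begin{cor}\label{cor}
Let $A$ and $b$ be as in Theorem~\ref{thm:main}, and let $\gamma\ge0$. Then $W_+$ is a bounded injective operator $E^{(\gamma)}\to E$ if and only if (S) holds and
\begin{equation}\label{eq:en}
\|(u,u')\|_E\lesssim\frac1{\lambda(t)}\|U\|_{E^{(\gamma)}} .
\end{equation}
\end{cor}
\begin{proof}
Necessity follows from Theorem~\ref{thm:main} and the uniform boundedness principle. Conversely, \eqref{eq:en} says that the operators $\W(t,\Lambda):E^{(\gamma)}\to H\times H$ are uniformly bounded. They converge on $\mathcal C\cap E^{(\gamma)}$, which is dense in $E^{(\gamma)}$ by \eqref{eq:cut}. Hence they converge strongly. Injectivity is part of Theorem~\ref{thm:main}.
\end{proof}

Next we show that absolute continuity is necessary. We use successive pulses tuned to different frequencies. Denisov \cite{Den26} uses a related device to make nonlinear Fourier transforms diverge.

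\begin{thm}\label{thm:sing}
If the spectrum of $A$ is not purely absolutely continuous, then there is $0\le b\in C^\infty\cap L^2$ for which $\Dom(W_+)$ is not dense in $E$.
\end{thm}
\begin{proof}
Some cyclic subspace of $\Lambda$ is equivalent to $L^2(\nu)$, where $\nu$ is a probability measure on a compact Lebesgue null set $\Sigma\subset(0,\infty)$.

\emph{Step 1: a consequence of density.} Suppose that $\Dom(W_+)$ is dense. The projection onto the cyclic subspace commutes with the evolution, so the scattering data are dense in $L^2(\nu)^2$. Choose two of them close to the constant unit vectors. They are the columns of a matrix $G(\xi)$ that is invertible outside a set of arbitrarily small measure, and $\W(t,\cdot)G$ converges in measure. Hence $\W(t,\cdot)$ converges in measure. Since $|\det\W|=1$,
\begin{equation}\label{eq:meas}
\Q(t,s,\cdot)=\W(t,\cdot)\W(s,\cdot)^{-1}\to I\quad\text{in $\nu$-measure as }t\ge s\to\infty .
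\end{equation}
We construct $b$ for which \eqref{eq:meas} fails.

\emph{Step 2: one pulse.} Fix $0\le\chi\in C_0^\infty(0,1)$ with $\int\chi=1$. Let $S(\eta)$ be the matrix $\Q(1,0,\eta)$ for the coefficient $\chi$, and let $\kappa(\eta)=\log\|S(\eta)\|$. Then $\kappa(0)=1$, and $0\le\kappa\le|c|$ by \eqref{eq:SU}. For odd $k$ we may take the integral \eqref{eq:PB} over the cone $\{t_1>\dots>t_k\}\subseteq\R^k$ and integrate by parts twice in the direction $(1,\dots,1)$, which leaves the cone invariant. This gives $|F_k(\eta)|\le\eta^{-2}k^2C^k/k!$. Hence $\kappa(\eta)\lesssim\eta^{-2}$.

For $L\ge1$ and $\xi_0\in\Sigma$ consider on $[0,L]$ the pulse
\[
b(t)=\frac2L\chi\Big(\frac tL\Big)(1+\cos2\xi_0t).
\]
It satisfies $\|b\|_1\le4$, $\|b\|_2^2\lesssim1/L$ and
\[
b(t)e^{2it\xi}=\frac1L\chi\Big(\frac tL\Big)\Big(e^{2it(\xi-\xi_0)}+2e^{2it\xi}+e^{2it(\xi+\xi_0)}\Big).
\]
Write $\mathcal R=\mathcal R_0+P'$, where $\mathcal R_0$ contains the first term and $P(0)=0$. Then $P=O(1/L)$, uniformly for $\xi,\xi_0\in\Sigma$. The propagator $\Q_0$ of $\mathcal R_0$ satisfies $\Q_0(L,0)=S(L(\xi-\xi_0))$, and
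\[
\Q(L,0)-\Q_0(L,0)=\int_0^L\Q(L,s)P'(s)\Q_0(s,0)\,\d s=O(1/L).
\]
The last step is an integration by parts, as both propagators are bounded and have bounded variation in $s$, uniformly in $L$. Thus
\begin{equation}\label{eq:pulse}
\log\|\Q(L,0,\xi)\|=\kappa(L(\xi-\xi_0))+O(1/L),\qquad\xi\in\Sigma .
\end{equation}
A translation of the coefficient in time conjugates $\Q$ by a unitary matrix and does not change its norm.

\emph{Step 3: many pulses.} Choose $\delta>0$ and an integer $r\ge2$ such that
\[
\kappa\ge\tfrac34\ \text{ on }[-\delta,\delta],\qquad 2\sum_{k\ge1}\ \sup_{|\eta|\ge(kr-1)\delta}\kappa(\eta)\le\tfrac14 .
\]
As $\Sigma$ is compact and null, only $o(L)$ of the intervals $J_j=[j\delta/L,(j+1)\delta/L)$ meet $\Sigma$. Keep those whose index lies in one residue class modulo $r$, chosen so that their union has $\nu$-measure at least $1/r$. For each of them take a pulse with $\xi_0\in J_j\cap\Sigma$, and put these pulses one after another. The resulting block has $L^2$-norm $o(1)$ as $L\to\infty$.

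Let $\xi\in\Sigma$ lie in a kept interval $J_j$. The propagator $\Pi$ of the block is the product of the propagators $\Pi_k$ of the pulses. By \eqref{eq:SU} and \eqref{eq:pulse},
\[
\log\|\Pi\|\ge\log\|\Pi_j\|-\sum_{k\ne j}\log\|\Pi_k\|\ge\tfrac34-\tfrac14-o(1),
\]
uniformly in such $\xi$. Finally, concatenate blocks with $L\to\infty$ so fast that their squared $L^2$-norms are summable. The resulting $b$ is smooth, non-negative and in $L^2$, and \eqref{eq:meas} fails.
\end{proof}

In the remaining two theorems the spectral type of $A$ is arbitrary. Recall $m$ and $\ell$ from \eqref{eq:m}.

\begin{thm}\label{thm:smooth}
Assume (A1) and (A2). Then $W_+$ is injective and
\[
\Dom(W_+)=\big\{U\in E:\ U_1+\Lambda m(\Lambda)U_2\in\Dom\big(\lambda(\tfrac12\Lambda^{-1})\big)\big\}.
\]
For all other data $\lambda(t)\|(u,u')\|_E\to\infty$.

If (G$_\gamma$) holds, in particular if $\gamma\ge0$ and $\gamma>\overline\mu-1$, then $W_+:E^{(\gamma)}\to E$ is bounded. If the spectrum of $A$ contains an interval $[0,\epsilon]$ with $\epsilon>0$, then (G$_\gamma$) is also necessary for $E^{(\gamma)}\subseteq\Dom(W_+)$.
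\end{thm}
\begin{proof}
By Lemma~\ref{lem:hyp}(a), the limit $\W(\infty,\xi)=\Q(\infty,t_\xi,\xi)\W(t_\xi,\xi)$ exists and is invertible for every $\xi>0$. The matrices $\Q(t,t_\xi,\xi)^{\pm1}$ are uniformly bounded for $t\ge t_\xi$. So Lemma~\ref{lem:diss} gives
\[
|\ell(\xi)U|\lesssim|\W(\infty,\xi)U|\le\sup_{t\ge0}|\W(t,\xi)U|\lesssim|U|+|\ell(\xi)U|,\qquad U\in\mathbb C^2 .
\]
We apply this pointwise in the spectral representation. If $\ell(\Lambda)U$ is square integrable, then $Z(t)\to\W(\infty,\Lambda)U$ by dominated convergence, and the limit vanishes only for $U=0$. Otherwise $\|Z(t)\|\to\infty$ by Fatou's lemma.

Consequently $E^{(\gamma)}\subseteq\Dom(W_+)$ if and only if the multiplication operator $(\ell D_\gamma)(\Lambda)$ is everywhere defined, that is, bounded. In that case $W_+:E^{(\gamma)}\to E$ is bounded too. The remaining claims follow from \eqref{eq:lD}, whose right side is continuous in $\xi$, and from Remark~\ref{rem:G}.
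\end{proof}

\begin{thm}\label{thm:rough}
Let $0<\alpha\le1$, $0\le\mu_0\le\mu_1$ and $\beta=(\mu_1-\mu_0)/\pi$.
\begin{enumerate}
\item[(a)] Assume (A3), (G$_\gamma$) and $\beta<\alpha/2$. Let $U=D_\gamma(\Lambda)f\ne0$, where $\nu_f(J)\le C_f|J|^\alpha$ for all intervals $J$. Then $U$ scatters, $W_+U\ne0$, and
\begin{equation}\label{eq:rate}
\|\lambda(t)(u,u')-(v,v')\|_E\lesssim C_f^{1/2}\,t^{\beta-\alpha/2},\qquad t\ge1 .
\end{equation}
\item[(b)] Let $\mu_0<\mu_1$. Put $(1+t)b(t)=\mu_1$ where $\cos2t>0$, and $(1+t)b(t)=\mu_0$ elsewhere. There is $j\in\{1,2\}$ with the following property. Suppose that $U_j$ is the only non-zero component of $U$, and that $\nu_U([1-r,1+r])\gtrsim r^\alpha$ for small $r>0$. If $\beta\ge\alpha/2$, then $U$ does not scatter. If $\beta<\alpha/2$, then the left side of \eqref{eq:rate} is not $o(t^{\beta-\alpha/2})$ for any free wave $v$.
\end{enumerate}
\end{thm}
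\begin{proof}
(a) For $\nu=\nu_f$ the right side in Lemma~\ref{lem:incr} is $\lesssim C_fs^{2\beta-\alpha}$. Summing over dyadic time intervals, we see that $\W(t,\cdot)D_\gamma$ converges in $L^2(\nu_f)$ at the rate $C_f^{1/2}t^{\beta-\alpha/2}$. With \eqref{eq:spec} this proves \eqref{eq:rate}. The determinant of the limit has modulus $[\xi]^{2\gamma+1}>0$ for $\nu_f$-almost every $\xi$, so $W_+U\ne0$.

(b) First let $\xi=1$ and $\zeta'=be^{2it}\bar\zeta$. The $\pi$-periodic function $(1+t)b(t)e^{2it}$ has mean $\beta$. Hence
\[
P(t)=-\int_t^\infty\Big(b(\tau)e^{2i\tau}-\frac\beta{1+\tau}\Big)\d\tau=O\Big(\frac1{1+t}\Big).
\]
The function $X=\re(\zeta-P\bar\zeta)$ satisfies
\[
X'=\re\Big(\frac{\beta\bar\zeta}{1+t}-P\bar\zeta'\Big)=\frac{\beta X}{1+t}+O\Big(\frac{|\zeta|}{(1+t)^2}\Big).
\]
By Lemma~\ref{lem:hyp}(b) we get, for $t\ge s$,
\[
\big|\big((1+t)^{-\beta}X\big)'\big|\lesssim(1+s)^{-\beta}|\zeta(s)|(1+t)^{-2}.
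\]
So $(1+t)^{-\beta}X(t)$ has a limit, which is a real-linear function of $\zeta(0)$. For the solution with $\zeta(s)=1$ this limit is $(1+s)^{-\beta}(1+O(1/s))$, which is non-zero for large $s$. It is therefore non-zero for $\zeta(0)=1$ or for $\zeta(0)=i$. These two solutions give the columns $(\zeta,\bar\zeta)$ of $\sqrt2\,\W(t,1)$. Thus $|\W(t,1)e_j|\sim t^\beta$ for some $j$ and all large $t$. Since $\beta>0$, there is $L>1$ such that
\begin{equation}\label{eq:low}
|(\W(Lt,\xi)-\W(t,\xi))e_j|\gtrsim t^\beta
\end{equation}
for $\xi=1$ and all large $t$.

Next, $\|\mathcal R(s,\xi)-\mathcal R(s,1)\|\le2\mu_1|\xi-1|$. For $|\xi-1|\le\frac12$, Duhamel's formula and Lemma~\ref{lem:hyp}(b) give
\[
\|\W(t,\xi)-\W(t,1)\|\lesssim|\xi-1|\int_0^t\Big(\frac{1+t}{1+s}\Big)^\beta(1+s)^\beta\,\d s\le|\xi-1|(1+t)^{\beta+1}.
\]
So \eqref{eq:low} persists for $|\xi-1|\le\delta/t$ if $\delta>0$ is small. Integrating its square against $\nu_U$, we obtain $\|Z(Lt)-Z(t)\|\gtrsim t^{\beta-\alpha/2}$ for all large $t$. Both claims follow.
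\end{proof}

\section{Applications}\label{sec4}
We close with some concrete operators and coefficients.

\begin{expl}[Proof of Theorem~\ref{thm2}]
Let $A=-\Delta$ on $L^2(\R^n)$, and suppose that $\beta<\frac12$ and $\mu_1<1+\frac n2$. Choose $\gamma\ge0$ with $\mu_1-1<\gamma<\frac n2$. Then (G$_\gamma$) holds by Remark~\ref{rem:G}. Schwartz data have the form $U=D_\gamma(\Lambda)f$ with $f\in H\times H$, and polar coordinates in Fourier space give
\[
\d\nu_f\lesssim[\xi]^{\epsilon-1}\d\xi,\qquad\epsilon=\min(n-2\gamma,1)>0 .
\]
The function $(1+[\xi]s)^{2\beta}[\xi]^{\epsilon-1}$ is $\lesssim\xi^{\epsilon-1}$ for $\xi\le1/s$, and $\lesssim s^{1-\epsilon}+s^{2\beta}$ for $\xi\ge1/s$. Lemma~\ref{lem:incr} yields
\[
\|Z(t)-Z(s)\|^2\lesssim s^{-\epsilon}+s^{2\beta-1},\qquad1\le s\le t\le2s .
\]
By dyadic summation $Z(t)$ converges.

If $\mu_1-\mu_0\ge\frac\pi2$, apply Theorem~\ref{thm:rough}(b) with $\alpha=1$. Take $u_j\in C_0^\infty$ with $\hat u_j\ne0$ on the unit sphere, and let the other datum vanish. These data do not scatter.

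If $\mu_1\ge1+\frac n2$, take $b=\mu_1/(1+t)$, $u_2=0$ and $u_1\in C_0^\infty$ with $\hat u_1(0)\ne0$. Then $|k|^{1-\mu_1}\hat u_1(k)$ is not square integrable near $k=0$. By Theorem~\ref{thm:smooth} these data do not scatter.\hfill$\square$
\end{expl}

\begin{expl}
Theorem~\ref{thm:main} applies to the wave, Klein--Gordon and plate equations on $\R^n$, where $A=-\Delta$, $1-\Delta$ and $\Delta^2$. The coefficient may be unbounded and change sign. For instance, $b(t)=(1+t)^{-2/3}+t\sin t^3$ satisfies (S), since integration by parts gives $g(t)=O(t^{-2/3})$. For the Dirichlet Laplacian on a bounded domain, Theorem~\ref{thm:sing} applies instead.
\end{expl}

\begin{expl}
Let $2b(t)=(\mu+r\sin((1+t)^p))/(1+t)$ with $0<r\le\mu\le2$ and $p>1$. Then $\lambda^2(t)\sim(1+t)^\mu$, and \cite[Theorem 2.4]{GG} gives $\|(u,u')\|_E^2\lesssim(1+t)^{-\mu}\|U\|_{E^{(0)}}^2$. By Corollary~\ref{cor}, all data in $H^1(\R^n)\times L^2(\R^n)$ scatter for $A=-\Delta$. So this decay rate is exact for every non-zero solution with such data.
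\end{expl}

\begin{expl}
The coefficient
\[
b(t)=\frac{1+\sin\log(1+t)}{2(1+t)}
\]
satisfies (A1) and (A2), but $tb(t)$ oscillates across $\frac12$, so \cite[Theorem 3.1]{Wir07} does not apply. For large $t$ we have $\lambda(t)\sim t^{1/2}$ and $\Theta(t)\sim\log t$, so (G$_0$) holds. By Theorem~\ref{thm:smooth}, all data in $\Dom(\Lambda)\times H$ scatter, for every $A$.
\end{expl}

\begin{thebibliography}{99}
\bibitem{AE} F.~V. Atkinson and W.~N. Everitt, Bounds for the point spectrum for a Sturm--Liouville equation, Proc. Roy. Soc. Edinburgh Sect. A 80 (1978).
\bibitem{BD} R. Bessonov and S. Denisov, Szeg\H o condition, scattering, and vibration properties of Krein strings, arXiv:2203.07132.
\bibitem{Den06} S.~A. Denisov, Continuous analogs of polynomials orthogonal on the unit circle and Krein systems, Int. Math. Res. Surv. 2006, Art. ID 54517; arXiv:0908.4049.
\bibitem{Den26} S.~A. Denisov, Pointwise behavior of SU(1,1) nonlinear Fourier transform, arXiv:2605.25108.
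\bibitem{GG} M. Ghisi and M. Gobbino, Resonance effects for linear wave equations with scale invariant oscillating damping, arXiv:2312.15531.
\bibitem{GG2} M. Ghisi and M. Gobbino, The model example of wave equation with oscillating scale-invariant damping, arXiv:2504.02400.
\bibitem{HW} F. Hirosawa and J. Wirth, $C^m$-theory of damped wave equations with stabilisation, J. Math. Anal. Appl. 343 (2008); arXiv:0711.2403.
\bibitem{IM} T. Inui and H. Mizutani, Scattering and asymptotic order for the wave equations with the scale-invariant damping and mass, arXiv:2004.03832.
\bibitem{Str} R.~S. Strichartz, Fourier asymptotics of fractal measures, J. Funct. Anal. 89 (1990), 154--187.
\bibitem{Wir05} J. Wirth, Modified scattering for a wave equation with weak dissipation, arXiv:math/0509229.
\bibitem{Wir07} J. Wirth, Scattering and modified scattering for abstract wave equations with time-dependent dissipation, Adv. Differential Equations 12 (2007); arXiv:math/0606015.
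\bibitem{Yam06} T. Yamazaki, Asymptotic behavior for abstract wave equations with decaying dissipation, Adv. Differential Equations 11 (2006), 419--456.
\end{thebibliography}
\end{document}
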